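\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Uniqueness and non-uniqueness for the nonlinear\\ stochastic heat equation with noise colored in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the stochastic heat equation on $\R^d$ with a nonlinear coefficient $\sigma(u)$, a deterministic forcing, and a homogeneous Gaussian noise that is correlated in time. The equation is understood in the Stratonovich (Young) sense. We prove that the Lipschitz theorem of Walsh and Dalang fails in this setting. For $\sigma(u)=\max(u,2u)$ near the origin and a suitable smooth forcing, there are two adapted solutions with different laws. This happens, for example, when the noise is white in space and fractional in time with any index $H>3/4$. In the opposite direction, if $\sigma$ lies between two positive constants, then uniqueness holds path by path on the whole space, under the same H\"older condition on $\sigma$ that is used to define the Young integral.
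\end{abstract}

\noindent{\em MSC 2020:} Primary 60H15; Secondary 60G22, 60H50, 35K58.

\noindent{\em Keywords:} stochastic heat equation, fractional noise, Stratonovich solution, non-uniqueness, regularization by noise.

\section{Introduction}

This article concerns the equation
\begin{equation}\label{E:heat}
\frac{\partial u}{\partial t}=\frac12\Delta u+\sigma(u)\dot W+b,\quad 0<t\le T,\ x\in\R^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
The forcing $b(t,x)$ is bounded and continuous, the initial condition is bounded and Lipschitz, and both are deterministic. The noise is centered Gaussian, with
\[
\E[\dot W(t,x)\dot W(s,y)]=\gamma(t-s)f(x-y).
\]
The kernels $\gamma$ and $f$ are non-negative, non-negative definite and locally integrable, with spectral measures $\nu$ and $\mu$. When $d=1$ we also allow $f=\delta_0$. The main example is the {\em fractional noise}
\begin{equation}\label{E:frac}
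\gamma(t)=|t|^{-\alpha_0},\quad \alpha_0=2-2H\in(0,1),\qquad f(x)=|x|^{-\alpha},\quad 0<\alpha<d,
\end{equation}
in which we include the case $d=1$, $f=\delta_0$ by setting $\alpha=1$.

If the noise is white in time and satisfies Dalang's condition, then \eqref{E:heat} is well posed for every Lipschitz $\sigma$ \cite{Walsh,Dalang}. If it is colored in time, most of what is known concerns the Parabolic Anderson Model $\sigma(u)=\lambda u$; see \cite{HN,HNS,HHNT}. Balan and Chen \cite{BC} solved that model for measure-valued initial data, and pointed to Lipschitz coefficients as an open problem.

For a colored noise, the product $\sigma(u)\dot W$ has two standard meanings \cite{HHNT}. One uses the Skorohod integral, as in \cite{BC}. The other is the Stratonovich product, obtained by smoothing the noise, and this is the one studied here. With this meaning, pathwise methods give well-posedness for smooth $\sigma$ \cite{MN,GLT,Deya}. For planar white noise and smooth $\sigma$, global and whole-space results are obtained in \cite{CFW,SZZ}. The contraction arguments of the pathwise theory require $u\mapsto\sigma(u)$ to be locally Lipschitz on a H\"older space, and this asks for a H\"older continuous derivative. For ordinary equations driven by fractional Brownian motion with $H>1/2$, Matsuda and Mayorcas \cite{MM} showed that much less is needed almost surely: a uniformly elliptic coefficient of H\"older exponent larger than $1/(2H)$ suffices. It is therefore natural to expect that Lipschitz continuity suffices for \eqref{E:heat}.

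We show that it does not. We also show that if $\sigma$ is bounded away from zero, then uniqueness holds well below Lipschitz regularity.

Let $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$ and $k(t)=\int_{\R^d}G(t,x)f(x)\ud x$. The function $k$ is non-increasing. Our standing assumption is that
\begin{equation}\label{E:cond}
\int_0^1t^{\beta-1}\gamma(t)k(t)\,\ud t<\infty\quad\text{for some }\beta\in(0,1).
\end{equation}
For the noise \eqref{E:frac}, the integral is finite exactly when $\beta>\alpha_0+\alpha/2$. Thus \eqref{E:cond} means $2\alpha_0+\alpha<2$, which is the range in which the linear Stratonovich equation is solved in \cite{HNS,HHNT}.

Solutions are defined for each realization of the noise, and are not required to be adapted (Definition \ref{D:sol}). Our results are the following three theorems. The first one provides the framework for the other two.

\begin{theorem}\label{T:exist}
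Assume \eqref{E:cond}, and let $\sigma$ be bounded and H\"older continuous of order $\theta\in(\beta,1)$. Almost surely, \eqref{E:heat} has solutions $\underline u$ and $\overline u$ such that every solution $u$ satisfies $\underline u\le u\le\overline u$. Both are adapted, and their moments of any order are bounded on $[0,T]\times\R^d$.
\end{theorem}

\begin{theorem}\label{T:non}
Consider the noise \eqref{E:frac} with $1-\alpha_0<\alpha<2-2\alpha_0$. Let $u_0=0$, and let $\sigma$ be the Lipschitz function that equals $\max(u,2u)$ on $[-1,1]$ and is constant on each side of this interval. There is a deterministic $C^\infty$ forcing $b$, depending only on $t$, such that almost surely
\[
\underline u(2^{-n},0)<0<\overline u(2^{-n},0)\quad\text{for all large } n .
\]
In particular, pathwise uniqueness and uniqueness in law both fail among adapted solutions with bounded moments.
\end{theorem}

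\begin{theorem}\label{T:uni}
In the setting of Theorem \ref{T:exist}, assume that $\inf\sigma>0$. Assume also that, for some $c>0$ and $a\in[0,1)$,
\begin{equation}\label{E:low}
\nu(\ud\omega)\ge c(1+|\omega|)^{-a}\ud\omega,\qquad \mu(\ud\xi)\ge c1_{\{|\xi|\le c\}}\ud\xi .
\end{equation}
Then, almost surely, \eqref{E:heat} has exactly one solution. Solutions of polynomial growth of the equation with mollified noise converge to it almost surely, locally uniformly, as the mollification is removed.
\end{theorem}

\begin{remark}
(a) For $d=1$ and a noise that is white in space, Theorem \ref{T:non} covers the whole Stratonovich range $H>3/4$. For any $d$ and any $H\in(1/2,1)$, it covers a non-empty interval of exponents $\alpha$.

(b) Condition \eqref{E:low} holds for the noise \eqref{E:frac}. It also holds for fractional $\gamma$ and any non-zero integrable $f$. For the noise \eqref{E:frac}, Theorem \ref{T:uni} therefore applies to every $\theta>\alpha_0+\alpha/2$, which can be arbitrarily small.

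(c) Theorem \ref{T:uni} leaves no gap between the exponent used for existence and the one used for uniqueness. In \cite{MM} these exponents are $(1-H)/H$ and $1/(2H)$. For space-time white noise, the uniqueness theorem of \cite{MP} requires an exponent larger than $3/4$.

(d) We do not address the Skorohod equation or measure-valued initial data. We also do not know whether a Lipschitz counterexample exists with $b=0$, or with $\alpha\le1-\alpha_0$.
\end{remark}

The mechanism behind Theorem \ref{T:non} is as follows. The mean of $\sigma(u)\dot W$ is, roughly, that of
\[
\sigma'(u(t))\int_0^t\gamma(r)k(r)\,\sigma(u(t-r))\,\ud r .
\]
The two factors are evaluated at different times. Hence a jump of $\sigma'$ produces a discontinuous drift, even if it occurs at a zero of $\sigma$. We use the forcing to make $u$ oscillate quickly around that zero. The fluctuations of the noise term then average out in time and space, but the drift does not. What remains is an equation of Peano type, $\dot v=c\,\mathrm{sign}(v)$, with a noise too weak to select a solution (compare \cite{BB}). Davie's counterexamples for rough differential equations \cite{Davie} also rely on oscillations, but there the coefficient is matched to the driving path. Here $\sigma$ and $b$ are chosen before the noise.

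For Theorem \ref{T:uni}, we bound all solutions between two classical ones, driven by the mollified noise plus or minus a small constant. A constant is not a Cameron--Martin shift on $\R^d$, so the main task is to show that it can be switched off outside a moderately large ball. The joint use of comparison and change of measure goes back to \cite{GP}. Dominating a boundary effect by a shift of the Gaussian field is an idea of Aizenman and Wehr \cite{AW}. The maximum principle for a regularized equation is used for a priori bounds in \cite{CFW}.

Section \ref{S:back} contains the definition of solutions and the basic estimates. Theorems \ref{T:exist}, \ref{T:non} and \ref{T:uni} are proved in Sections \ref{S:exist}, \ref{S:non} and \ref{S:uni}.

We write $\cL=\partial_t-\frac12\Delta$ and
\[
\cG_{t_0}F(t,x)=\int_{t_0}^t\int_{\R^d}G(t-s,x-y)F(s,y)\,\ud y\,\ud s .
\]
Closed balls in $\R^d$ are denoted by $B_R(x)$, and $B_R=B_R(0)$. Space-time carries the distance $|(t,x)|=|t|^{1/2}+|x|$. For a function $g$ on $I\times\R^d$ and $\vartheta\in(0,1]$, we let $\|g\|_{\vartheta;x}$ be its $\vartheta$-H\"older norm for this distance on $I\times B_1(x)$. The interval $I$ will be clear from the context. We put $\sw(x)=\log(e+|x|)$. Given a small parameter $\delta$, we write $A\preceq B$ if $A\le C(\log1/\delta)^CB$, where $C$ is deterministic and independent of $\delta$.

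\section{Background}\label{S:back}

We take $W$ to be defined on $\R\times\R^d$. Its covariance defines a Hilbert norm by $\|\varphi\|_\cH^2=\E[W(\varphi)^2]$. Adaptedness refers to the completed filtration generated by the noise up to time $t$. Fix
\[
\kappa\in(2-\theta,2-\beta),\qquad q=\theta+\kappa-2 .
\]
Thus $1<\kappa<2$ and $0<q<\theta<1$.

For a function $Z$, let $N(x)$ be the least constant such that, on $[-1,T+1]\times B_1(x)$,
\begin{gather*}
|Z|+|\nabla Z|\le N(x),\qquad |Z(t,y)-Z(t',y)|\le N(x)|t-t'|^{\kappa/2},\\
|\nabla Z(z)-\nabla Z(z')|\le N(x)|z-z'|^{\kappa-1}.
\end{gather*}
Set $\cN(Z)=\sup_xN(x)/\sw(x)$.

\begin{lemma}\label{L:gauss}
Let $\zeta$ be a random field or random distribution in the first or second Wiener chaos. Assume that $\E|\br{\zeta,K}|^2\le A^2\|\,|K|\,\|_\cH^2$ for all kernels $K$. For $t_0\ge-2$, let $Z=\cG_{t_0}\zeta$, extended by zero before time $t_0$. Then $Z$ has a version such that $\bP(\cN(Z)>CAy)\le Ce^{-y}$ for all $y\ge1$.
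\end{lemma}

\begin{proof}
Let $\lambda=2-\beta$ and $K_\lambda(t,x)=t^{-\lambda/2}G(4t,x)1_{\{0<t\le T+3\}}$. Since $k$ is non-increasing and $\int_0^\infty(t(t+r))^{-\lambda/2}\ud t=Cr^{1-\lambda}$,
\[
\|K_\lambda\|_\cH^2=\iint_{[0,T+3]^2}(tt')^{-\lambda/2}\gamma(t-t')k(4t+4t')\,\ud t\,\ud t'\le C\int_0^{T+3}r^{\beta-1}\gamma(r)k(r)\,\ud r<\infty .
\]
Consider the variables
\[
Z(z),\qquad \nabla Z(z),\qquad \frac{Z(t,y)-Z(t',y)}{|t-t'|^{\lambda/2}},\qquad \frac{\nabla Z(z)-\nabla Z(z')}{|z-z'|^{\lambda-1}} .
\]
By the usual bounds on the derivatives of $G$, their kernels are bounded in absolute value by sums of at most four translates of $CK_\lambda$. Their $L^2(\Omega)$-norms are therefore at most $CA$. By hypercontractivity, their $L^p(\Omega)$-norms are at most $CpA$. Since $\kappa<\lambda$, Kolmogorov's criterion gives $\|N(x)\|_{L^p(\Omega)}\le CpA$ for large $p$, uniformly in $x$. So $N(x)/A$ has a uniform exponential tail, and a union bound over unit balls concludes the proof.
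\end{proof}

The covariance of $\dot W$ is non-negative, so the lemma applies to $Z_W:=\cG_{-2}\dot W$. We work on the almost sure event $\cN(Z_W)<\infty$. A realization is called {\em $\delta$-good} if $\cN(Z_W)\le(\log1/\delta)^2$. This has probability $1-O(\delta^p)$ for every $p$.

Let $\varrho$ be a smooth probability density, even in $x$ and supported in $\{|z|\le1\}$. We write $Z^r$ for the convolution of $Z$ with $r^{-d-2}\varrho(t/r^2,x/r)$. Thus $\dot W^r=\cL Z_W^r$ on $[0,T]\times\R^d$. Taylor's formula gives, for $0<r\le1$ and $t\in[0,T]$,
\begin{equation}\label{E:moll}
|Z^r-Z|+r|\nabla Z^r-\nabla Z|+r^2|\partial_tZ^r|+r^2|\nabla^2Z^r|\le C\cN(Z)\sw(x)r^\kappa .
\end{equation}
For a function $g$ on $I\times\R^d$, with $I\subset[0,T]$, put
\[
\br g_x=\sup_ye^{-|x-y|}\sw(y)\|g\|_{\theta;y}.
\]
The next two lemmas are a form of Young's estimate. In both, $\cN=\cN(Z)$ and $\br g_0$ are assumed to be finite.

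\begin{lemma}\label{L:dec}
For $0<\ep\le r\le1$, there are continuous functions $\Theta$ and $B$ such that
\begin{equation}\label{E:dec}
g\,\cL Z^\ep=g\,\cL Z^r+\cL\Theta+B,
\end{equation}
and
\begin{gather*}
|B(t,x)|\le C\cN r^q\br g_x,\qquad\|\Theta\|_{1;x}\le C\cN r^{\kappa-1}\br g_x,\\
|\Theta(t,x)|\le C\cN r^\kappa\big(\sw(x)|g(t,x)|+r^\theta\br g_x\big).
\end{gather*}
As $\ep\to0$, the functions $\Theta$ and $B$ converge locally uniformly.
\end{lemma}

\begin{proof}
Extend $g$ by constants in time. Let $r_j=\max(2^{-j}r,\ep)$ and $Z_j=Z^{r_{j+1}}-Z^{r_j}$. Let $g_j$ be the mollification of $g$ at scale $r_j$. Then
\[
g\,\cL Z_j=\cL(g_jZ_j)+\big[(g-g_j)\cL Z_j-Z_j\cL g_j+\nabla g_j\cdot\nabla Z_j\big].
\]
Let $\Theta=\sum_jg_jZ_j$, and let $B$ be the sum of the brackets. We have
\[
\sw(x)\big(|g-g_j|+r_j|\nabla g_j|+r_j^2|\partial_tg_j|+r_j^2|\nabla^2g_j|\big)\le Cr_j^\theta\br g_x .
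\]
Together with \eqref{E:moll}, this bounds the $j$-th bracket by $C\cN r_j^q\br g_x$. It also gives $\|g_jZ_j\|_{1;x}\le C\cN r_j^{\kappa-1}\br g_x$, and the stated pointwise bound for $g_jZ_j$ with $r_j$ in place of $r$. All three bounds are geometrically summable.
\end{proof}

We define the product $g\,\cL Z$ as the limit of $g\,\cL Z^\ep$, and we refer to it as the case $\ep=0$. It does not depend on $\varrho$, because the difference of two mollifications at the same scale obeys the same bounds as $Z_j$. It is the ordinary product when $\cL Z$ is a locally bounded function.

\begin{lemma}\label{L:young}
Let $I=[t_0,t_0+r^2]$ and $w_\ep=\cG_{t_0}(g\,\cL Z^\ep)$, where $0\le\ep\le1$. Then, for $t\in I$,
\begin{align}
|w_\ep-w_{\ep'}|(t,x)&\le C\cN(\ep')^q\br g_x\qquad(\ep\le\ep'\le1),\label{E:ya}\\
\|w_\ep\|_{1;x}&\le C\cN r^{\kappa-1}\br g_x,\label{E:yb}\\
|w_\ep(t,x)|&\le C\cN r^\kappa\big(\sw(x)|g(t_0,x)|+r^\theta\br g_x\big).\label{E:yc}
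\end{align}
\end{lemma}

\begin{proof}
We use the identity $\cG_{t_0}\cL\Theta=\Theta-G(t-t_0)*\Theta(t_0)$ and the bound
\[
\|\cG_{t_0}F\|_{1;x}\le Cr\sup_{s,y}e^{-|x-y|}|F(s,y)| .
\]
Lemma \ref{L:dec} at scale $\ep'$ gives \eqref{E:ya}. For the other two bounds, apply Lemma \ref{L:dec} at scale $\min(r,1)$ if $\ep\le r$, and use \eqref{E:moll} directly if $\ep>r$. For \eqref{E:yc}, note in addition that
\[
\sw(y)|g(s,y)|\le Ce^{|x-y|}\big(\sw(x)|g(t_0,x)|+(r+|x-y|)^\theta\br g_x\big),\quad s\in I .\qedhere
\]
\end{proof}

\begin{definition}\label{D:sol}
For a given realization of the noise, a function $u$ on $[0,T]\times\R^d$ is a {\em solution} of \eqref{E:heat} if $\|u\|_{1;x}$ grows at most polynomially in $x$ and
\[
u(t,x)=G(t)*u_0(x)+\cG_0b(t,x)+\lim_{\ep\to0}\cG_0\big(\sigma(u)\dot W^\ep\big)(t,x).
\]
\end{definition}

The limit exists by \eqref{E:ya}.

\section{Existence of extremal solutions}\label{S:exist}

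We consider equations of the form
\begin{equation}\label{E:gen}
\cL v=\tilde\sigma(v)(\dot W^\ep+\phi)+b+\psi\quad\text{on }(t_0,T]\times\R^d,\qquad v(t_0)=v_0,
\end{equation}
with $0\le\ep\le1$. The $\theta$-H\"older norm of $\tilde\sigma$, the Lipschitz norm of $v_0$ (both including the supremum), and the supremum norms of $\phi$ and $\psi$ are bounded by a fixed constant. Solutions are taken in the mild sense, with $\|v\|_{1;x}$ of polynomial growth.

\begin{lemma}\label{L:apriori}
(a) Every solution of \eqref{E:gen} satisfies
\[
\|v\|_{1;x}\le C\big((1+\cN(Z_W))\sw(x)\big)^{1/(1-\theta)} .
\]
(b) Consider a sequence of solutions along which $\ep,t_0\to0$, and $\tilde\sigma\to\sigma$, $v_0\to u_0$, $\phi,\psi\to0$ uniformly. Then a subsequence converges locally uniformly to a solution of \eqref{E:heat}.
\end{lemma}

\begin{proof}
(a) We have $\|\tilde\sigma(v)\|_{\theta;y}\le C(1+\|v\|_{1;y})^\theta$. Let $\Sigma=\sup_ye^{-|x-y|}(1+\|v\|_{1;y})$, which is finite. By \eqref{E:yb},
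\[
\Sigma\le C+C\cN(Z_W)\sup_ye^{-(1-\theta)|x-y|}\sw(y)\,\Sigma^\theta\le C(1+\cN(Z_W))\sw(x)\Sigma^\theta .
\]
(b) Extend $v$ by $v_0$ before time $t_0$. Compactness follows from (a). By \eqref{E:ya}, replacing $\dot W^\ep$ by $\dot W^r$ in the mild equation costs $O(r^q)$, uniformly along the sequence. Pass to the limit with $r$ fixed, and then let $r\to0$.
\end{proof}

Let $\sigma_\delta$ be a mollification of $\sigma$ at scale $\delta$, so that $|\sigma_\delta-\sigma|\le C\delta^\theta$ and $|\sigma_\delta'|\le C\delta^{\theta-1}$. Our reference equation is
\begin{equation}\label{E:ref}
\cL v=\sigma_\delta(v)(\dot W^\delta+\phi)+b+\psi,\qquad v(0)=u_0 .
\end{equation}
Its right side is Lipschitz in $v$, with constant $O(\sw(x))$. Hence Picard iteration gives a unique solution of polynomial growth, and the comparison principle holds in this class. For a $\delta$-good realization and $|x|\le\delta^{-2}$, we have $\|v\|_{1;x}\preceq1$, and the Lipschitz constant is $\preceq\delta^{q-1}$. In particular, it is at most $1/\delta$ when $\delta$ is small.

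\begin{lemma}\label{L:sand}
Let $\delta$ be small, and consider a $\delta$-good realization. Let $u$ be any solution of \eqref{E:heat}, and let $v$ solve \eqref{E:ref}. If $\sigma_\delta(v)\phi+\psi\ge\delta^{2q/3}$, then $u\le v+\delta$ on $[0,T]\times B_{1/\delta}$. If $\sigma_\delta(v)\phi+\psi\le-\delta^{2q/3}$, then $u\ge v-\delta$ there.
\end{lemma}

\begin{proof}
We prove the first statement; the second is symmetric. Apply Lemma \ref{L:dec} with $g=\sigma(u)$, $\ep=0$ and $r=\delta$. By Lemma \ref{L:apriori}, we have $|\Theta|\preceq\delta^\kappa$ and $|B|\preceq\delta^q$ on $[0,T]\times B_{\delta^{-2}}$.

Put $\hat u=u-\Theta-\delta/4$. On this cylinder $|\hat u-u|\le\delta/2$ and $\hat u(0)\le u_0$. Moreover,
\[
|\cL\hat u-\sigma_\delta(\hat u)\dot W^\delta-b|\le|B|+C\delta^\theta|\dot W^\delta|\preceq\delta^q .
\]
So $w=\hat u-v$ satisfies $\cL w\le|w|/\delta$ and $w(0)\le0$, and $w\le1/\delta$ on the lateral boundary. By the maximum principle,
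\[
w(t,x)\le\delta^{-1}\exp\big((\delta^{-1}+d)t+\sqrt{1+|x|^2}-\delta^{-2}\big).
\]
The right side is less than $\delta/2$ when $|x|\le1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Let $v_\delta$ solve \eqref{E:ref} with $\phi=0$ and $\psi=\delta^{q/2}$. By Lemma \ref{L:apriori}, the family $(v_\delta)$ is precompact, and its limit points as $\delta\to0$ are solutions. By Lemma \ref{L:sand}, each limit point dominates every solution. Hence $v_\delta$ converges to a maximal solution $\overline u$.

Since $v_\delta(t,\cdot)$ depends only on the noise up to time $t+\delta^2$, and $\overline u$ is continuous, $\overline u$ is adapted. The moment bounds at $x=0$ follow from Lemmas \ref{L:gauss} and \ref{L:apriori}. They are uniform in $x$ because the noise is homogeneous. The choice $\psi=-\delta^{q/2}$ gives $\underline u$.
\end{proof}

\section{A Lipschitz coefficient without uniqueness}\label{S:non}

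This section is devoted to Theorem \ref{T:non}. Let $\beta_0=\alpha_0+\alpha/2$, and note that $1/2<\beta_0<1$. Fix $\beta_0<\beta<\theta<1$, and put
\[
\rho(t)=\gamma(t)k(t)=ct^{-\beta_0},\quad t>0 .
\]

We first construct the forcing. Choose integers
\[
j_1\ge\frac{6}{\alpha_0+\alpha-1},\qquad j_2\ge\frac{2(2j_1+1)}{1-\theta},
\]
and set
\[
t_n=2^{-n},\qquad I_n=[t_n,2t_n],\qquad p_n=t_n^{j_1},\qquad\tau_n=t_n^{j_2},\qquad m_n=1/n!\,.
\]
An amplitude $s_n\in(0,1/3)$ is chosen below. The index $n$ is always large. We drop it from $p,\tau,m,s$ when it is fixed, and we use the symbol $\preceq$ with $\delta=t_n$.

Divide each period of length $p$ into three {\em phases}, and define $p$-periodic step functions as follows:
\[
\begin{array}{c|ccc}
&[0,p/2)&[p/2,3p/4)&[3p/4,p)\\\hline
\bar U&0&-2s&s\\
S=\sigma(\bar U)&0&-2s&2s\\
\lambda^+&2&1&2\\
\lambda^-&1&1&2
\end{array}
\]
The functions $\lambda^\pm$ are the one-sided slopes of $\sigma$ at $\bar U$:
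\begin{equation}\label{E:lin}
\sigma(\bar U+v)=S+\lambda^\pm v\qquad\text{if }0\le\pm v\le s .
\end{equation}
The function $S$ has mean zero. Hence, for a non-increasing function $\varphi\ge0$ and any $t$ and $L$,
\begin{equation}\label{E:abel}
\Big|\int_0^LS(t-r)\varphi(r)\,\ud r\Big|\le Cs\int_0^p\varphi(r)\,\ud r .
\end{equation}
Indeed, the part $r\le p$ is bounded directly, and the rest by the second mean value theorem.

It follows that the improper integral
\[
\Pi(t)=\int_0^\infty\rho(r)S(t-r)\,\ud r
\]
converges, is $p$-periodic, and satisfies $|\Pi|\le Csp^{1-\beta_0}$. It is strictly positive during the first phase. Indeed, seen backwards from that phase, each positive value of $S$ comes before the matching negative one, and $\rho$ is strictly decreasing. Since $\lambda^+-\lambda^-$ is the indicator of the first phase, scaling gives
\begin{equation}\label{E:avg}
\frac1p\int_0^p\lambda^\pm(t)\Pi(t)\,\ud t=(c_1\pm c_0)sp^{1-\beta_0},
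\end{equation}
where $c_0>0$ and $c_1$ do not depend on $s$ or $p$. We define $s_n$ and $e_n$ by
\begin{equation}\label{E:sn}
m_n=c_0s_np_n^{1-\beta_0}t_n,\qquad e_n=c_1s_np_n^{1-\beta_0}.
\end{equation}

Cut $I_n$ into {\em steps} of length $\tau$. The first and last steps of each phase are called {\em transition steps}, and the others are {\em regular}. Let $\chi_n:I_n\to[0,1]$ be smooth, equal to $1$ on the regular steps and to $0$ near the endpoints of the phases, with $|\chi_n^{(j)}|\le C_j\tau^{-j}$. For $n\ge n_1$, with $n_1$ large, put $U=\chi_n\bar U$ and $e=\chi_ne_n$ on $I_n$. Set $U=e=0$ elsewhere. The forcing is
\[
b=U'-e .
\]
Since $s_n\le C^n/n!$, all derivatives of $b$ tend to zero as $t\to0$. Thus $b$ is $C^\infty$.

Next we introduce the random fields needed to solve the linear equation suggested by \eqref{E:lin}. Fix $n$, a sign $\pm$, and $\ep>0$. Write $\xi=\dot W^\ep$ and $\lambda=\lambda^\pm$. On $I_n\times\R^d$, define
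\begin{gather*}
X=\cG_{t_n}(\lambda\xi),\qquad Y=\cG_{t_n}(S\xi),\qquad Q=\cG_{t_n}\big(\lambda(Y\xi-\E[Y\xi])\big),\\
\Psi=\cG_{t_n}(e^{-X}Q\lambda\xi),\qquad M(t)=\int_{t_n}^t\big(\lambda\,\E[Y\xi]-e_n\big)\,\ud r .
\end{gather*}
Note that $\E[Y\xi]$ depends only on time. The next lemma says that the drift $M$ is of size $m$, while the fluctuations are much smaller.

\begin{lemma}\label{L:objects}
For every large $n$ there is $\ep_n>0$ such that the following holds for $\ep\le\ep_n$. On $I_n$,
\begin{equation}\label{E:M}
|M'|\le Cm/t_n,\qquad\Big|M(t)\mp m\frac{t-t_n}{t_n}\Big|\le Ct_nm .
\end{equation}
With probability at least $1-t_n$, for both signs, we have on $I_n\times B_{1/\tau}$
\begin{equation}\label{E:objects}
\begin{gathered}
|X|\preceq t_n^{\kappa/2},\qquad|\nabla X|\le1,\qquad\|X\|_{1;x}\preceq1,\qquad\|Y\|_{1;x}\preceq s,\\
|Y|+\|Q\|_{1;x}+\|\Psi\|_{1;x}\le t_nm .
\end{gathered}
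\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\E[Y\xi](t)=\int_0^{t-t_n}\rho_\ep(r)S(t-r)\,\ud r,\qquad\rho_\ep(r)=\int_{\R^d}G(r,y)\,\E[\xi(r,y)\xi(0,0)]\,\ud y .
\]
Since $G(r)*f\le k(r)$, and mollifications of $\gamma$ are at most $C\gamma$, we have $0\le\rho_\ep\le C\rho$. Also $\rho_\ep\to\rho$ pointwise. So, uniformly on $I_n$, $\E[Y\xi]$ converges as $\ep\to0$ to the same integral with $\rho$ in place of $\rho_\ep$.

By \eqref{E:abel}, this limit is at most $Csp^{1-\beta_0}=Cm/t_n$ in absolute value, and it differs from $\Pi(t)$ by at most $Csp(t-t_n)^{-\beta_0}$. The integral of this error over $I_n$ is $Cm(p/t_n)^{\beta_0}\le Ct_nm$. An incomplete period contributes at most $Cmp/t_n\le Ct_nm$ to $M$. Now \eqref{E:M} follows from \eqref{E:avg} and \eqref{E:sn}.

By Minkowski's inequality, mollification does not increase the norm in $\cH$. Hence
\[
\E[Y(t,x)^2]\le\iint_{[0,t-t_n]^2}S(t-r)S(t-r')|r-r'|^{-\alpha_0}k(r+r')\,\ud r\,\ud r' .
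\]
For fixed $r'$, the kernel decreases in $r>r'$. By symmetry and \eqref{E:abel},
\[
\E[Y^2]\le Cs^2p^{1-\alpha_0}\int_0^{t_n}k(r')\,\ud r'\le Cs^2p^{1-\alpha_0}.
\]
Using \eqref{E:sn} and the choice of $j_1$, we obtain
\begin{equation}\label{E:varY}
\E[Y^2]^{1/2}\le C\frac m{t_n}\,p^{(\alpha_0+\alpha-1)/2}\le Ct_n^2m .
\end{equation}
This is where the assumption $\alpha>1-\alpha_0$ is used.

The covariance of $\xi$ is non-negative. Hence Lemma \ref{L:gauss} applies to $\lambda\xi1_{I_n}$ with $A=2$, and to $S\xi1_{I_n}$ with $A=2s$. It also applies to $\zeta=\lambda(Y\xi-\E[Y\xi])1_{I_n}$ with $A=Ct_n^2m$. Indeed, symmetrization does not increase the norm of a kernel of the second chaos, so
\begin{align*}
\E|\br{\zeta,K}|^2&\le2\iint(K\lambda)(z)(K\lambda)(z')\,\E[Y(z)Y(z')]\,\E[\xi(z)\xi(z')]\,\ud z\,\ud z'\\
&\le8\sup\E[Y^2]\,\|\,|K|\,\|_\cH^2 .
\end{align*}
Therefore, with probability at least $1-t_n/2$,
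\[
\cN(X)\preceq1,\qquad\cN(Y)\preceq s,\qquad\cN(Q)\preceq t_n^2m .
\]
Since $X$ and $\nabla X$ vanish at time $t_n$, this gives all the bounds on $X$, as well as the bounds on $\|Y\|_{1;x}$ and $\|Q\|_{1;x}$.

It also gives $|X(t,y)|\preceq t_n^{\kappa/2}\sw(y)$ for all $y$, so that $\br{e^{-X}Q}_x\preceq t_n^2m$ on $B_{1/\tau}$. Applying \eqref{E:yb} with $Z=X$ and $\ep=0$ yields $\|\Psi\|_{1;x}\preceq t_n^2m$.

Finally, by \eqref{E:varY}, $\bP(|Y(z)|>t_nm/4)\le2e^{-c/t_n^2}$ for each $z$. The ratio $s/m$ and the radius $1/\tau$ are polynomial in $1/t_n$. A union bound over a grid of polynomial size, together with $\|Y\|_{1;x}\preceq s$, gives $|Y|\le t_nm/2$ outside an event of probability $t_n/2$.
\end{proof}

For $N$ large, let $u=u^\pm_{N,\ep}$ be the solution of
\[
\cL u=\sigma(u)\dot W^\ep+b\quad\text{for }t>t_N,\qquad u(t_N)=\pm m_{N+1}.
\]
Consider the property
\begin{equation}\tag{$P_n$}
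m_{n+1}/2\le\pm u(t_n,x)\le2m_{n+1}\quad\text{for all }x\in B_{1/\tau_n}.
\end{equation}
It holds for $n=N$. The following lemma propagates it forward in time.

\begin{lemma}\label{L:stage}
Let $n$ be large, $N\ge n$ and $\ep\le\ep_n$. Assume that the realization is $t_n$-good and that \eqref{E:objects} holds. Then $(P_n)$ implies $(P_{n-1})$.
\end{lemma}

\begin{proof}
Let $v=u-U$. Then
\[
\cL v=\sigma(U+v)\xi-e,
\]
and $v=u$ at the endpoints of $I_n$.

\medskip
{\em Step 1. (a crude bound)} Let $A=s_n\tau_n^{-\theta/2}$. This sequence decreases for large $n$. Hence $\|U\|_{\theta;x}+|e|+m_{N+1}\le CA$ on $[t_N,2t_n]$. Since $\sigma$ is Lipschitz and $\sigma(0)=0$, the bound \eqref{E:yb} on this interval gives
\[
\|v\|_{1;x}\le CA+C\cN(Z_W)\,t_n^{(\kappa-1)/2}\sup_ye^{-|x-y|}\sw(y)\big(A+\|v\|_{1;y}\big).
\]
For $|y|\le\tau^{-2}$, the factor $C\cN(Z_W)t_n^{(\kappa-1)/2}\sw(y)$ is at most $1/2$. For larger $y$ we use Lemma \ref{L:apriori}(a). Thus, if $|x|\le1/\tau$, the finite quantity $\Sigma=\sup_ye^{-|x-y|}\|v\|_{1;y}$ satisfies
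\[
\Sigma\le CA+\Sigma/2+e^{-1/\tau}.
\]
Since $e^{-1/\tau}\le A$, we conclude that $\|v\|_{1;x}\le CA$ on $B_{1/\tau}$.

\medskip
{\em Step 2. (change of unknown)} We use an exponential transformation, as in \cite{HL}. On $I_n\times B_{1/\tau}$, let
\[
h=e^{-X}(v-Y-Q)-\Psi-M .
\]
Then $h=u$ at time $t_n$. By Step 1 and Lemma \ref{L:objects}, $\|h\|_{1;x}\preceq A$. During one step, $h(\cdot,x)$ therefore varies by at most
\begin{equation}\label{E:osc}
\|h\|_{1;x}\tau^{1/2}\preceq s\tau^{(1-\theta)/2}\le Cmp,
\end{equation}
where we used $s\le Cm/(pt_n)$ and the choice of $j_2$.

Put $m'=m_{n+1}=m/(n+1)$. At any point where
\begin{equation}\label{E:range}
m'/4\le\pm h\le3m',
\end{equation}
Lemma \ref{L:objects} gives
\begin{equation}\label{E:v}
\Big|v-h\mp m\frac{t-t_n}{t_n}\Big|\le t_n^{1/2}m .
\end{equation}
Hence $0\le\pm v\le2m\le s$ at such a point.

Suppose that \eqref{E:range} holds on a cylinder whose time interval is a regular step. By \eqref{E:lin}, we have $\cL v=(S+\lambda v)\xi-e_n$ there. Therefore
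\[
\cL(v-Y-Q)=\lambda\xi(v-Y-Q)+Q\lambda\xi+M' .
\]
Since $\cL X=\lambda\xi$, a direct computation gives
\[
\cL h-\nabla X\cdot\nabla h=\tfrac12|\nabla X|^2(h+\Psi+M)+\nabla X\cdot\nabla\Psi+(e^{-X}-1)M' .
\]
By Lemma \ref{L:objects}, and because $\kappa>1$, on such a cylinder we have
\begin{equation}\label{E:heq}
|\cL h-\nabla X\cdot\nabla h|\le t_n^{-1/2}m,\qquad|\nabla X|\le1 .
\end{equation}

\medskip
{\em Step 3. (induction over the steps)} We claim that, at the end of the $j$-th step,
\[
m'/2-E_j\le\pm h\le2m'+E_j\quad\text{on }B_{1/\tau-j},
\]
where $E_j\le3t_n^{1/2}m\le m'/8$. For $j=0$ this is $(P_n)$, with $E_0=0$.

Assume the claim for $j$. By \eqref{E:osc}, the bound \eqref{E:range} holds on $B_{1/\tau-j}$ throughout the next step. If this is a transition step, \eqref{E:osc} gives the claim for $j+1$ with $E_{j+1}-E_j\preceq mp$.

If the step is regular, we apply the maximum principle to \eqref{E:heq}. A diffusion with drift bounded by $1$ travels a unit distance in time $\tau$ with probability at most $Ce^{-1/(C\tau)}$. So the claim holds on $B_{1/\tau-j-1}$ with
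\[
E_{j+1}-E_j=\tau t_n^{-1/2}m+Cme^{-1/(C\tau)} .
\]
There are $6t_n/p$ transition steps and at most $t_n/\tau$ regular ones. The increments thus add up to at most $3t_n^{1/2}m$, which proves the claim.

At time $2t_n=t_{n-1}$, the claim and \eqref{E:v} give $m/2\le\pm u\le2m$ on the ball of radius $(1-t_n)/\tau_n$. This radius is larger than $1/\tau_{n-1}$, so $(P_{n-1})$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:non}]
Choose $\ep(N)\to0$ with $\ep(N)\le\ep_n$ for all $n_1\le n\le N$. Fix a large $n_0$. Let $\mathcal E_N$ be the event that the realization is $t_{n_0}$-good and that \eqref{E:objects} holds for all $n_0\le n\le N$, with $\ep=\ep(N)$. Then $\bP(\mathcal E_N)\ge1-Ct_{n_0}$. By Fatou's lemma, with probability at least $1-Ct_{n_0}$ infinitely many of the events $\mathcal E_N$ occur.

Fix such a realization. It is $t_n$-good for all $n\ge n_0$. By Lemma \ref{L:stage}, for infinitely many $N$ the functions $u^\pm_{N,\ep(N)}$ satisfy $(P_n)$ for all $n_0\le n\le N$. By Lemma \ref{L:apriori}(b), subsequences converge to solutions $u^\pm$ of \eqref{E:heat}, which satisfy $(P_n)$ for all $n\ge n_0$. Hence
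\[
\overline u(t_n,0)\ge m_{n+1}/2,\qquad\underline u(t_n,0)\le-m_{n+1}/2\qquad\text{for all }n\ge n_0 .
\]
Letting $n_0\to\infty$ proves the almost sure statement. It implies that $\overline u(t_n,0)$ and $\underline u(t_n,0)$ have different laws for large $n$.
\end{proof}

\section{Uniqueness for positive coefficients}\label{S:uni}

We now prove Theorem \ref{T:uni}. Let $v[\phi]$ be the solution of \eqref{E:ref} with $\psi=0$. Since $\sigma_\delta\ge\inf\sigma>0$, it is non-decreasing in $\phi$.

Put $s=\delta^{q/2}$ and fix $(\bar t,\bar x)\in(0,T]\times\R^d$. For small $\delta$ and $\delta$-good realizations, Lemma \ref{L:sand} gives
\[
v[-s]-\delta\le\underline u\le\overline u\le v[s]+\delta\quad\text{at }(\bar t,\bar x).
\]
Since $\underline u$ and $\overline u$ are continuous, uniqueness will follow once we show that
\begin{equation}\label{E:goal}
\E\big[\arctan v[s](\bar t,\bar x)-\arctan v[-s](\bar t,\bar x)\big]\to0\quad\text{as }\delta\to0 .
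\end{equation}
We use the parameters
\[
\eta=\frac q{4d},\qquad\tau=\frac{\bar t}{\lceil\delta^{-\eta}\rceil},\qquad L=\tau^{-(1-a)/(2d)},
\]
and a fixed integer $n$ such that $(n-1)\eta(1-a)/5\ge4d+7$. Throughout, $\delta$ is small.

The first lemma is deterministic. It says that a shift of order one on an annulus protects the inside of the annulus for a short time.

\begin{lemma}\label{L:barrier}
For $i=1,2$, let $v_i$ solve \eqref{E:ref} with $\psi=0$, a function $|\phi_i|\le3$, and a $\delta$-good realization $W_i$. Put $V_i=\dot W_i^\delta+\phi_i$. Let $0\le t_0<t_1\le T$ with $t_1-t_0\le n\tau$. Let $|x_0|\le1/\delta$ and $1\le R\le1/\delta$. Assume that:
\begin{itemize}
\item[(i)] $v_1(t_0)\le v_2(t_0)$ on $B_{R+1}(x_0)$;
\item[(ii)] $V_2\ge V_1$ on $[t_0,t_1]\times B_{R+1}(x_0)$;
\item[(iii)] $V_2\ge V_1+1/4$ on the part of this cylinder where $|x-x_0|\ge R-1$.
\end{itemize}
Then $v_1\le v_2$ on $[t_0,t_1]\times B_R(x_0)$.
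\end{lemma}

\begin{proof}
Let $w=v_2-v_1$ and $g=\sigma_\delta(v_2)-\sigma_\delta(v_1)$. Then
\begin{equation}\label{E:diff}
\cL w=gV_1+\sigma_\delta(v_2)(V_2-V_1).
\end{equation}
By the comparison principle in the cylinder, it suffices to prove that $w(t,x)\ge0$ when $|x-x_0|=R$.

Suppose that $w(t,x)<0$ at such a point, and write $t=t_0+r^2$. By (i) and Lemma \ref{L:apriori}, $0\le w(t_0,x)\preceq r$. Hence $|g(t_0,x)|\preceq r^\theta$. Now apply Duhamel's formula to \eqref{E:diff} from time $t_0$. By \eqref{E:yc} and the H\"older continuity of $g$,
\[
|\cG_{t_0}(gV_1)(t,x)|\preceq r^{\kappa+\theta}=r^{2+q}.
\]
In the two remaining terms, split the space integral according to whether $y\in B_1(x)$. On $B_1(x)$, the initial condition contributes a non-negative amount by (i). The last term of \eqref{E:diff} contributes at least $cr^2$, by (iii). The complement of $B_1(x)$ contributes $\preceq\delta^{-1}e^{-1/(4r^2)}$ in absolute value. Since $r^2\le C\delta^\eta$, the term $cr^2$ dominates. So $w(t,x)>0$, a contradiction.
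\end{proof}

We next describe the shifts. Let $P$ be a Schwartz probability density on $\R^d$ whose Fourier transform is supported in the ball appearing in \eqref{E:low}. Consider
\[
h(t,x)=\chi(t)(A*P)(x),
\]
where $\chi$ is a test function and $A$ is bounded with compact support. By \eqref{E:low} and Plancherel's theorem, the functional $\varphi\mapsto\int h\varphi$ has a finite norm $\|h\|_*$ on $\cH$, and
\begin{equation}\label{E:norm}
\|h\|_*^2\le C\|A\|_{L^2}^2\int_\R(1+|\omega|)^a|\hat\chi(\omega)|^2\,\ud\omega .
\end{equation}
So there is a standard normal variable $\cX$ in the first chaos such that $\dot W-\cX h/\|h\|_*$ is independent of $\cX$. The Cameron--Martin formula reads
\begin{equation}\label{E:CM}
\E[F(\dot W+h)]=\E\big[F(\dot W)\exp(\|h\|_*\cX-\|h\|_*^2/2)\big].
\end{equation}
Replacing $\dot W$ by $\dot W+h$ turns $v[\phi]$ into $v[\phi+h^\delta]$.

Fix $t_1\in(0,\bar t\,]$ and $|x_0|\le1/\delta$. For $1\le j\le n$, let $R_j=3jL$ and $t^{(j)}=t_1+(j-n-1)\tau$. Define
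\[
A_j=1_{\{||x|-R_j|\le L\}}+\delta^{2j}1_{B_{R_j}},\qquad h_j(t,x)=\chi_j\Big(\frac{t-t_1}\tau\Big)(A_j*P)(x-x_0).
\]
Here $\chi_j$ is a fixed test function with values in $[0,1]$. It equals $1$ on $[j-n-4/3,1]$ and vanishes on $(-\infty,j-n-5/3]$.

The function $h_{j+1}^\delta$ vanishes for $t\le t^{(j)}$. Since $P$ decays rapidly and $L$ is a positive power of $1/\delta$, on $[t^{(j)},t_1]\times B_{R_j+1}(x_0)$ we have
\begin{equation}\label{E:hj}
h_j^\delta\ge\tfrac12\delta^{2j},\qquad h_{j+1}^\delta\le2\delta^{2j+2},\qquad h_j^\delta\ge\tfrac12\ \text{ if }|x-x_0|\ge R_j-1 .
\end{equation}
Moreover,
\begin{equation}\label{E:hnorm}
c\tau\le\|h_j\|_*\le C(\tau^{1-a}L^d)^{1/2}=C\tau^{(1-a)/4}.
\end{equation}
The upper bound is \eqref{E:norm}. The lower bound follows by testing $h_j$ against a translate of a fixed non-negative bump function.

The influence of the $j$-th annulus on the center is measured by
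\[
D_j=\arctan v[s+h_j^\delta](t_1,x_0)-\arctan v[s-h_j^\delta](t_1,x_0)\in[0,\pi].
\]

\begin{lemma}\label{L:screen}
Uniformly in $(t_1,x_0)$, we have $\E[D_n]\le\delta^{4d+6}$.
\end{lemma}

\begin{proof}
Let $j<n$ and $\lambda=\|h_{j+1}\|_*$, and let $\cX$ be the normal variable associated with $h_{j+1}$. Let $\cX'$ be a standard normal variable independent of $W$, and put
\[
\dot W'=\dot W+(\cX'-\cX)h_{j+1}/\lambda .
\]
Then $W'$ has the law of $W$ and is independent of $\cX$. Let $F(W)=\arctan v[s](t_1,x_0)$. By \eqref{E:CM}, and since $\E[\sinh(\lambda\cX)]=0$,
\begin{equation}\label{E:rec}
\E[D_{j+1}]=2e^{-\lambda^2/2}\,\E\big[(F(W)-F(W'))\sinh(\lambda\cX)\big].
\end{equation}

Consider the event that $W$ and $W'$ are $\delta$-good and that $|\cX|,|\cX'|\le\log(1/\delta)$. Its complement has probability $O(\delta^p)$ for every $p$. On this event, the mollifications of $\dot W$ and $\dot W'$ agree up to time $t^{(j)}$. By \eqref{E:hj} and \eqref{E:hnorm}, they differ by at most $\delta^{2j}/4$ on $[t^{(j)},t_1]\times B_{R_j+1}(x_0)$.

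Apply Lemma \ref{L:barrier} with $t_0=\max(t^{(j)},0)$ and $R=R_j$, taking $v_1=v[s]$ for the noise $W'$ and $v_2=v[s+h_j^\delta]$ for the noise $W$. Condition (i) holds by monotonicity in $\phi$, and (ii) and (iii) follow from \eqref{E:hj}. Apply the lemma again with $v_1=v[s-h_j^\delta]$ for $W$ and $v_2=v[s]$ for $W'$. We find that $F(W')$ lies between the two terms that define $D_j$. So does $F(W)$, by monotonicity. Hence $|F(W)-F(W')|\le D_j$ on this event.

Now \eqref{E:rec} and \eqref{E:hnorm} give
\[
\E[D_{j+1}]\le\delta^{\eta(1-a)/5}\,\E[D_j]+O(\delta^p)\quad\text{for every }p .
\]
We iterate, using $D_1\le\pi$ and the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uni}]
Let $R_*=\delta^{-2\eta}$ and
\[
h_*(t,x)=4s\,\chi(t)(1_{B_{2R_*}}*P)(x),
\]
where $\chi$ is a fixed test function with values in $[0,1]$ that equals $1$ on $[-1,T+1]$. Then $h_*^\delta\ge3s$ on $[0,T]\times B_{R_*}$. By \eqref{E:norm},
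\begin{equation}\label{E:small}
\|h_*\|_*\le CsR_*^{d/2}=C\delta^{q/4}.
\end{equation}
Put $v^*=v[h_*^\delta-s]$. We will show that $v[s]\le v^*$ at $(\bar t,\bar x)$ with probability tending to one.

Consider the points $(t_1,x_0)$ with $t_1\in\{\tau,2\tau,\dots,\bar t\,\}$ and $x_0\in\delta^3\mathbb Z^d\cap B_{R_*}$. There are at most $\delta^{-4d-1}$ of them. By Lemma \ref{L:screen} and Markov's inequality, with probability at least $1-\delta$ the realization is $\delta$-good and $D_n\le\delta^3$ at all these points. On this event we claim that
\begin{equation}\label{E:ind}
v[s](i\tau,\cdot)\le v^*(i\tau,\cdot)\quad\text{on }B_{R_*-i(R_n+2)},\qquad0\le i\le\bar t/\tau .
\end{equation}
All these radii exceed $R_*/2$, since $R_n/\tau\le C\delta^{-3\eta/2}$.

The claim is clear for $i=0$. Assume it for $i-1$. Let $t_1=i\tau$, and let $x_0$ be a grid point with $|x_0|\le R_*-i(R_n+2)+1$. Put $v_1=v[s-h_n^\delta]$, where $h_n$ is the shift attached to $(t_1,x_0)$. At time $t_1-\tau=t^{(n)}$, we have
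\[
v_1\le v[s]\le v^*\quad\text{on }B_{R_n+1}(x_0).
\]
On this ball, the potential of $v^*$ exceeds that of $v_1$ by at least $s+h_n^\delta$. By Lemma \ref{L:barrier}, $w=v^*-v_1\ge0$ on $[t_1-\tau,t_1]\times B_{R_n}(x_0)$.

On this cylinder, \eqref{E:diff} then gives $\cL w\ge-w/\delta+cs$. Applying the maximum principle on $[t_1-\delta,t_1]\times B_1(x_0)$, we obtain
\[
w(t_1,x_0)\ge c's\delta .
\]
On the other hand, $D_n\le\delta^3$, and the functions involved are $\preceq1$ in absolute value. So $v[s]-v_1\preceq\delta^3$ at $(t_1,x_0)$. Since $s\delta\ge\delta^{3/2}$, it follows that $v^*-v[s]\ge\delta^2$ at this point. The Lipschitz constants of $v^*$ and $v[s]$ are $\preceq1$, so $v^*\ge v[s]$ within distance $\sqrt d\,\delta^3$ of $x_0$. This proves \eqref{E:ind}.

Taking $i=\bar t/\tau$, we get, at the point $(\bar t,\bar x)$,
\[
\E\big[\arctan v[s]-\arctan v[-s]\big]\le\pi\delta+\E\big[\arctan v[h_*^\delta-s]-\arctan v[-s]\big].
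\]
By \eqref{E:CM} and \eqref{E:small}, the last expectation is at most $C\delta^{q/4}$. This proves \eqref{E:goal}. Hence $\underline u=\overline u$ almost surely, and the solution is unique by Theorem \ref{T:exist}.

Finally, by Lemma \ref{L:apriori}, the solutions with mollified noise form a precompact family, and all their limit points solve \eqref{E:heat}. They therefore converge to the unique solution.
\end{proof}

\end{document}
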